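\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\CR}{\textsc{cr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathcal{S}}

\title{Optimal competitive caching with machine learned advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In caching with machine learned advice, each request comes with a prediction of when the same element will be needed again. The basic question is how the competitive ratio depends on $\epsilon$, the total prediction error divided by the offline optimum. For the absolute loss and a cache of size $k$, the best known bounds for randomized algorithms were $O(1+\min(\sqrt{\epsilon/k},\log k))$ and $\Omega(\log\min(\epsilon/(k\log k),k))$.

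We determine the optimal ratio up to an \emph{additive} constant, for all $\epsilon$ and $k$: it is
\[
\ln\min(1+\epsilon/k,\;k)\pm O(1).
\]
More generally, if a prediction that is off by $x$ incurs loss $g(x)$, where $g$ is non-decreasing and of polynomial growth, then the optimal ratio is $\ln\min(1+\epsilon/g(k),k)\pm O(1)$. One algorithm attains all of these bounds without knowing the error or the loss function. It matches the offline optimum when the predictions are perfect, and under the absolute loss its ratio is $1+O(\epsilon)$, which is the optimal rate for $\epsilon\le 1$.
\end{abstract}

\section{Introduction}

A cache that knows the future is easy to manage: it evicts the element that will be requested last \cite{Belady}. A cache of size $k$ that knows nothing about the future loses a factor of $H_k=1+\frac12+\dots+\frac1k\approx\ln k$, even with randomization \cite{Fiat,MS}. A learned predictor places us between these extremes, at a point that the algorithm does not know in advance.

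Lykouris and Vassilvitskii \cite{LV} made this situation precise. Each request carries a prediction of the next arrival of its element, and the predictor is $\epsilon$-accurate if its total loss is at most $\epsilon$ times the optimal number of misses. Their main theorem shows that the Predictive Marker algorithm has competitive ratio at most $2\min(1+2S_\ell(\epsilon),2H_k)$, where $S_\ell$ is the \emph{spread} of the loss function $\ell$. For the absolute loss this is $O(1+\min(\sqrt\epsilon,\log k))$. A sequence of papers improved the rate \cite{Rohatgi,Wei,SPDD}, but the upper and lower bounds remained exponentially far apart as functions of $\epsilon/k$. This leaves the question:

\begin{center}
\emph{What is the best competitive ratio that an $\epsilon$-accurate predictor allows?}
\end{center}

We answer it up to an additive constant.

\subsection{Our contribution}

Suppose that a prediction that is off by $x$ incurs loss $g(x)$, for a non-decreasing function $g$. We prove the following.
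\begin{itemize}
\item A randomized algorithm, which we call \emph{Shortlist}, has competitive ratio at most $\ln\min(1+\epsilon/g(k),k)+42$ (Theorem~\ref{thm:main}). It needs to know neither $\epsilon$ nor $g$, and the bound on its cost has no additive term.
\item If $g$ grows polynomially, no randomized algorithm can improve on this ratio by more than an additive constant (Theorem~\ref{thm:lower}). This covers the absolute, squared and classification losses.
\item At the price of raising $42$ to $46$, the algorithm can be made optimal under perfect predictions and $(1+O(\epsilon))$-competitive under the absolute loss (Theorem~\ref{thm:consistent}). The rate $1+\Theta(\epsilon)$ is the best possible for $\epsilon\le1$ (Proposition~\ref{prop:small}).
\end{itemize}
Table~\ref{tab:bounds} compares these results with earlier ones. For example, at $\epsilon=k\ln^2k$ no earlier algorithm was known to have ratio $o(\log k)$, whereas the optimal ratio is $2\ln\ln k\pm O(1)$.

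\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
& Upper bound & Lower bound\\
\midrule
Lykouris, Vassilvitskii \cite{LV} & $O(1+\min(\sqrt\epsilon,\log k))$ & \\
Rohatgi \cite{Rohatgi} & $O(1+\min(\epsilon/k,1)\log k)$ & $\Omega\big(\log\min(\frac{\epsilon}{k\log k},k)\big)$\\
Wei \cite{Wei} & $O(1+\min(\epsilon/k,\log k))$ & \\
Skachkov et al.\ \cite{SPDD} & $O(1+\min(\sqrt{\epsilon/k},\log k))$ & \\
This paper & $\ln\min(1+\epsilon/k,k)+42$ & $\ln\min(1+\epsilon/k,k)-9$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios of randomized algorithms under the absolute loss.}
\label{tab:bounds}
\end{table}

\subsection{Example: One missing element}

The following informal example explains the shape of the answer. Suppose there are only $k+1$ elements, so the algorithm just chooses which one to leave out. The ideal choice is the element $e$ that will be requested last. Assume that at most $x$ of the current predictions are off by more than $k$.

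Consider the $2x$ elements with the largest predictions. If $e$ is not among them, then with probability at least $1/2$ a random one of them is not requested until $k$ steps before the predicted arrival of $e$. Evicting uniformly random elements carries us through the next $2k$ steps at constant expected cost. If $e$ has still not arrived, it is one of at most $x$ overdue elements. In either case $e$ belongs to a \emph{shortlist} of $O(x)$ candidates, and random eviction among these costs $\ln x+O(1)$. Under the absolute loss $x$ is about $\epsilon/k$.

In general many elements are missing at once and $x$ is unknown. Moreover, we must pay the logarithm only once per miss of the optimum, which the usual division into marking phases does not achieve.

\subsection{Related work}

The closest works are those in Table~\ref{tab:bounds}. Rohatgi \cite{Rohatgi} introduced the eviction of a uniformly random element, marked or not, which is the source of the factor $1/k$. He also gave a marking algorithm with ratio $2\ln(1+\epsilon)+O(1)$, and related the absolute loss to inversions. Wei \cite{Wei} showed that following the predictor, with a fallback to a classical algorithm, has the optimal rate among deterministic algorithms. Skachkov, Ponomaryov, Dorn and Demin \cite{SPDD} obtained the best previous randomized rate by alternating three rules along each eviction chain: evict the latest prediction, evict at random, and evict an overdue element. Our chains descend from those of \cite{LV} and go through three similar stages. The difference is that they treat a whole batch of elements at a time, and leave the choice among the candidates to a separate procedure.

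A second line of work optimizes the two endpoints. Chen et al.\ obtained $1$-consistency together with worst-case ratio $2H_k+O(1)$ and rate $O(\log\epsilon)$ \cite{Guard}, and later together with worst-case ratio $H_k+O(1)$ \cite{Chen26}. Theorem~\ref{thm:consistent} recovers the latter pair of guarantees and is also optimal in between. Logarithmic error dependence is known for other kinds of predictions, namely cache states \cite{ACEPS} and single bits \cite{Succinct}, where the error is measured differently. Like \cite{SE,Chen26}, we use the fact that the misses of the offline optimum can be recognized online.

Without predictions, the ratio $H_k$ is attained by the algorithms of \cite{MS,ACN,BMN}. Our rule for choosing among candidates adapts the random priorities of OnlineMin, due to Brodal, Moruz and Negoescu \cite{BMN}. We bound its cost by backwards analysis \cite{Seidel}, in the manner of sampling lemmas for matroids \cite{Karger}. Our lower bound is a variant of the classical one \cite{Fiat}, with uninformative predictions as in \cite{Rohatgi}.

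\section{Caching with Machine Learned Advice}

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{The caching problem.}
The cache has size $k\ge2$ and starts empty. At step $i=1,\dots,n$ the algorithm receives a request for an element $z_i$ and a prediction $h_i\in\mathbb R$. The prediction estimates $y_i$, the next step at which $z_i$ is requested, where $y_i=n+1$ if there is none. The cost is the number of misses. The instance is fixed before the algorithm tosses its coins. We write $\opt$ for the optimal offline cost, and $\opt_t$ for the optimal cost of the first $t$ requests.

We allow algorithms to load elements ahead of demand, at cost one per load. This gives no extra power. To turn such an algorithm into one that loads only on demand, simulate it, and on a miss with a full cache evict an element that is absent from the simulated cache. By induction, the number of simulated loads minus the number of real misses is at least the number of elements that are in the simulated cache but not in the real one.

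\paragraph{Losses and competitive ratio.}
A loss is \emph{monotone} if $\ell(y,h)=g(|y-h|)$ for a non-decreasing $g$ that vanishes only at $0$. It has \emph{degree} $p\ge1$ if moreover $g(\lambda x)\le\lambda^pg(x)$ for all $\lambda\ge1$ and $x>0$. The absolute loss $\ell_1$ and the classification loss $\mathbf 1_{y\ne h}$ have degree $1$, and the squared loss has degree $2$. The error of the predictor is $\eta_\ell=\sum_i\ell(y_i,h_i)$. Following \cite{LV}, the competitive ratio of an algorithm $\mathcal A$ is
\[
\CR_{\mathcal A,\ell}(\epsilon)=\sup\big\{\E[\cost_{\mathcal A}]/\opt:\ \text{instances with }\eta_\ell\le\epsilon\cdot\opt\big\}.
\]

\paragraph{Items.}
We refer to the $i$-th request as \emph{item} $i$. It is \emph{open} at step $t$ if $i<t<y_i$, and it \emph{closes} at step $y_i$. At most one item closes at each step $t\le n$. Let $A_t$ be the set of items open at step $t$. Every element seen so far, other than $z_t$, has exactly one item in $A_t$. Hence at least
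\[
d_t=\max(0,\,|A_t|+1-k)
\]
open items belong to elements that are outside the cache after step $t$.

\paragraph{The offline optimum.}
B\'el\'ady's rule evicts, on a miss with a full cache, an element whose next request is furthest away. It is optimal from every initial cache, however ties are broken \cite{Belady}. Fix one run of it, and let $E_t\subseteq A_t$ be the items whose elements are outside its cache after step $t$. Then $|E_t|=d_t$ and $|A_t\setminus E_t|\le k-1$. The set $E_t$ arises from $E_{t-1}$ by deleting the item that closes, if present, and adding one item if the run evicts at step $t$.

An online algorithm does not know $E_t$, but it does know when the evictions happen. Indeed, the first $t$ steps of the run obey B\'el\'ady's rule for the first $t$ requests, so they cost $\opt_t$. Thus the run evicts at step $t$ exactly when $\opt_t>\max(\opt_{t-1},k)$.

\subsection{Counting the errors that matter}

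Our analysis depends on the predictions only through the following quantity.

\begin{definition}
A pair of items $(i,j)$ is a \emph{conflict} if $h_i\ge h_j$ and $y_j>y_i+2k$. The \emph{conflict number} $N$ is the smallest size of a set of items that contains a member of every conflict.
\end{definition}

\begin{lemma}\label{lem:loss}
For every monotone loss, $N\le|\{i:|h_i-y_i|>k\}|\le\eta_\ell/g(k)$.
\end{lemma}
\begin{proof}
A conflict $(i,j)$ satisfies $(h_i-y_i)+(y_j-h_j)>2k$, so one of its two predictions is off by more than $k$. Each such prediction has loss at least $g(k)$.
\end{proof}

\section{Main result: Shortlist}

\subsection{Shortlist Algorithm}

The algorithm $\SL$ has three parts, which use independent randomness. The first reads the predictions and builds a list of candidates for eviction. The second ignores the predictions and chooses among the candidates. Together they define a virtual cache that may be slightly too large, and the third part fits it into the real cache.

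\paragraph{Part 1: Building the list.}
Every open item is either in the \emph{pool}, on the \emph{list}, or \emph{held} by a \emph{chain}. To \emph{list} an item is to move it to the list, where it stays until it closes. A chain either holds one item or \emph{waits}. Let $K$ be the power of two with $k\le K<2k$. The execution is divided into \emph{epochs}, each with a \emph{batch size} $M$. Initially $M=1$ and there are no items or chains. Step $t$ proceeds as follows.
\begin{enumerate}
\item Discard the item that closes at step $t$, if any. If a chain held it, that chain starts to wait. Add item $t-1$ to the pool if it is open.
\item If $\opt_t>\max(\opt_{t-1},k)$, create a chain and let it draw.
\item If some chain has been waiting since step $t-2k$, let $i$ be the item it last held, and let $W$ be the set of pooled items $j$ with $h_j\le h_i$. If $|W|<M$, list all of $W$ and delete the chain. Otherwise the chain \emph{fails}: list any $M$ items of $W$ and let the chain draw again.
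\end{enumerate}
A \emph{draw} by a chain consists of two operations.
\begin{enumerate}
\item[(a)] If the pool has fewer than $M$ items, list all of them and delete the chain. Otherwise remove from the pool the $M$ items with the largest predictions, which we call a \emph{batch}. The chain holds a uniformly random item of the batch, and the others are listed.
\item[(b)] If this is draw number $K/M$ of the epoch, the epoch ends: list all pooled and held items and delete all chains. The epoch is \emph{bad} if more than half of its draws followed a failure, and \emph{good} otherwise. The next batch size is $2M$ after a bad epoch and $\max(1,M/2)$ after a good one.
\end{enumerate}
The first draw of an epoch is always made by a new chain. So an epoch with $M=K$ is good, and $M$ is always a power of two dividing $K$.

At the end of step $t$, let $L_t$ be the list, $F_t$ the set of held items, $c_t$ the number of chains, and $w_t=c_t-|F_t|$ the number of waiting chains. Let $L=\bigcup_tL_t$, and for $i\in L$ let $s_i$ be the step at which $i$ is listed.

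\paragraph{Part 2: Choosing from the list.}
This part selects at least $d_t-c_t$ items of $L_t$. To do so it issues \emph{tickets}. Let $T[u,t]$ be the number of tickets issued during steps $u,\dots,t$, with $T[t+1,t]=0$. For $S\subseteq L$ and $1\le u\le t+1$, define
\[
f_t(S,u)=|\{i\in S\cap L_t:s_i<u\}|+T[u,t],\qquad \rho_t(S)=\min_{1\le u\le t+1}f_t(S,u).
\]
For intuition, $\rho_t(S)$ is the largest number of items of $S\cap L_t$ that can be matched to distinct tickets, each issued no earlier than its item was listed. The proofs use only the formula.

At step $t$, issue the smallest number of tickets that makes $\rho_t(L_t)\ge d_t-c_t$. (Lemma~\ref{lem:tickets} shows that this is possible.) Give each item an independent uniform \emph{rank} in $[0,1]$ when it is listed, and let $S_i$ be the set of items of $L$ with smaller rank than $i$. The selected items are
\[
G_t=\{i\in L_t:\ \rho_t(S_i\cup\{i\})>\rho_t(S_i)\}.
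\]
This rule is online, because $\rho_t(S)$ depends on $S$ only through $S\cap L_t$.

\paragraph{Part 3: Fitting into the cache.}
The \emph{virtual cache} is
\[
V_t=\{z_t\}\cup\{z_i:\ i\in A_t\setminus(F_t\cup G_t)\}.
\]
We will see that $|V_t|\le k+w_t$. We store $V_t$ in $k+w_t$ \emph{frames}, each of which receives an independent uniform \emph{label} in $[0,1]$ when it is created. Initially there are $k$ empty frames, $V_0=\emptyset$ and $w_0=0$. At step $t$ we empty the frames of $V_{t-1}\setminus V_t$, then create or destroy empty frames until there are $k+w_t$, and then place $V_t\setminus V_{t-1}$ in empty frames. Whenever an empty frame must be chosen, we take the oldest.

The real cache holds the contents of the $k$ frames with the smallest labels. If $z_t$ lies in another frame, we load it, displacing an element if necessary, and undo this before the next step. Finally, we apply the conversion of Section~\ref{sec:prelim}, so that elements are loaded only on demand.

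\subsection{Analysis}

\begin{theorem}\label{thm:main}
On every instance,
\[
\E[\cost_\SL]\le\Big(\ln\min\Big(1+\frac N\opt,\;k\Big)+42\Big)\cdot\opt .
\]
Consequently, for every monotone loss and every $\epsilon\ge0$,
\[
\CR_{\SL,\ell}(\epsilon)\le\ln\min\Big(1+\frac{\epsilon}{g(k)},\;k\Big)+42 .
\]
\end{theorem}

If $\opt\le k$, there are at most $k$ distinct elements and every algorithm that loads on demand is optimal. So assume $\opt>k$, and let $r=\opt-k$. This is the number of evictions of B\'el\'ady's rule. It equals both the number of chains ever created and the size of $E=\bigcup_tE_t$.

We begin with the key property of Part 1: the list contains the items evicted by the optimum, with at most one exception per chain.

\begin{lemma}\label{lem:cover}
At the end of step $t$, and also just before an epoch ends during step $t$, the number of pooled or held items of $E_t$ is at most the number of chains. In particular, $|E_t\cap L_t|\ge d_t-c_t$.
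\end{lemma}
\begin{proof}
We update $E_{t-1}$ to $E_t$ along with the algorithm, deleting the closing item in line 1 and adding the evicted item in line 2. Call an item of this set \emph{exposed} if it is pooled or held. We assign distinct chains to the exposed items so that:
\begin{enumerate}
\item[(i)] an exposed held item is assigned the chain that holds it;
\item[(ii)] an exposed pooled item $e$ is assigned a chain that is about to draw, or a chain whose most recently drawn item has prediction at least $h_e$.
\end{enumerate}
Line 1 exposes no new item, and neither does listing an item. After an epoch ends, nothing is exposed. Three events remain.

\emph{Line 2.} An item $e$ joins the set and a new chain $c$ is about to draw. If $e$ is listed, there is nothing to do. If $e$ is pooled, assign $c$ to it. If $e$ is held by a chain $c'$, assign $c'$ to it. In this last case $c'$ may have been assigned to a pooled item, and that item now receives $c$.

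\emph{Line 3.} The chain holds nothing, so it is either unassigned or assigned to a pooled item $e$. In the latter case $e\in W$ by (ii). So either $e$ is listed before the chain is deleted, or the chain is about to draw.

\emph{Operation (a), by a chain $c$.} If $c$ is deleted, the pool is now empty and $c$ is not needed. Otherwise $c$ holds an item $i$ with $h_i\ge h_j$ for every $j$ left in the pool, so (ii) continues to hold. It remains to restore (i) when $i$ is exposed and was assigned a chain $c'\ne c$. Assign $c$ to $i$. If $c$ was assigned to an item $e$ that is still pooled, give $c'$ to $e$. This respects (ii), since the last item drawn by $c'$ has prediction at least $h_i\ge h_e$.
\end{proof}

Next we show that a failure at batch size $M$ can be charged to about $M$ errors.

\begin{lemma}\label{lem:fail}
Let $Y$ be the sum, over all failures, of the batch size at the time of the failure. Then $\E[Y]\le2N$.
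\end{lemma}
\begin{proof}
Let $C$ be a set of $N$ items that meets every conflict. It depends only on the instance. Consider a failure at step $t$ of a chain that last held $i$, so that $t=y_i+2k$. Each of the $M$ items $j\in W$ that we list has $h_j\le h_i$ and $y_j>t$, so $(i,j)$ is a conflict. Hence either all these $M$ items belong to $C$, or $i\in C$.

An item is listed only once, so failures of the first kind contribute at most $N$ to $Y$. For the second kind, note that chains do not outlive their epoch, so $M$ is also the size of the batch from which $i$ was drawn. A draw from a batch $Z$ leads to at most one failure. Conditioned on the past, it selects an item of $C$ with probability $|Z\cap C|/M$, so its expected contribution is at most $|Z\cap C|$. The batches are disjoint, so these contributions sum to at most $N$.
\end{proof}

The rule for updating $M$ keeps both the number of draws and the length of the list small.

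\begin{lemma}\label{lem:size}
The total number $D$ of draws satisfies $D\le6\,\opt$. Moreover, $|L|\le8k\,\opt$ and $\E|L|\le8\,\opt+32N$.
\end{lemma}
\begin{proof}
Let $\beta_M$ and $\gamma_M$ be the numbers of completed bad and good epochs with batch size $M$. The batch size starts at $1$. It moves from $M$ to $2M$ exactly $\beta_M$ times and from $2M$ to $M$ exactly $\gamma_{2M}$ times, so
\begin{equation}\label{eq:cross}
\gamma_{2M}\le\beta_M\le\gamma_{2M}+1 .
\end{equation}
At least half of the draws of a good epoch are made by new chains, so
\begin{equation}\label{eq:good}
\sum_M\gamma_M\frac KM\le2r .
\end{equation}
Here and below $M$ ranges over the powers of two up to $K$. By \eqref{eq:cross} and \eqref{eq:good}, the bad epochs contain at most $\sum_M(\gamma_{2M}+1)K/M\le4r+2K$ draws. The unfinished last epoch contains at most $K$. Thus $D\le6r+3K\le6\,\opt$.

We claim that an epoch lists at most $4K$ items. Every such item leaves the pool during that epoch. Operation (a) removes at most $M$ items per draw, hence at most $K$ in total. Line 3 applies at most once per draw and also lists at most $K$ items in total. When the epoch ends there are at most $K$ chains, so by Lemma~\ref{lem:cover} the pool has at most $|A_t\setminus E_t|+K\le2K$ items. This proves the claim.

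Let $X$ be the number of epochs that contain a draw. Then $|L|\le4KX$. Each of these epochs creates a chain, so $X\le r$ and $|L|\le8k\,\opt$.

Finally, \eqref{eq:cross} gives $X\le1+\gamma_1+2\sum_M\beta_M$, and \eqref{eq:good} gives $K\gamma_1\le2r$. A bad epoch has more than $K/(2M)$ failures, so it contributes more than $K/2$ to $Y$. Therefore
\[
KX\le K+2r+4Y\le2\,\opt+4Y,
\]
and Lemma~\ref{lem:fail} yields $\E|L|\le8\,\opt+32N$.
\end{proof}

For the next three lemmas we condition on the outcome of Part 1. This fixes the lists and the tickets, and leaves the ranks and labels independent and uniform.

\begin{lemma}\label{lem:tickets}
The ticket rule is well defined and issues at most $r$ tickets in total.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cover}, $f_t(L_t,t+1)=|L_t|\ge d_t-c_t$. Each ticket issued at step $t$ raises $f_t(L_t,u)$ by one for all $u\le t$, so finitely many tickets suffice.

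We show by induction on $t$ that $T[1,t]\le|\{e\in E\cap L:s_e\le t\}|$. The inductive step is immediate if no ticket is issued at step $t$. Otherwise, by minimality, some $u\le t$ has $f_t(L_t,u)=d_t-c_t$. Lemma~\ref{lem:cover} then gives
\[
T[u,t]=d_t-c_t-|\{i\in L_t:s_i<u\}|\le|\{e\in E_t\cap L_t:s_e\ge u\}|\le|\{e\in E\cap L:u\le s_e\le t\}| .
\]
Adding the inductive bound on $T[1,u-1]$ completes the step. Since $|E|=r$, the lemma follows.
\end{proof}

The logarithm, with its leading constant $1$, comes from the following lemma. We write $\ln^+x=\ln\max(1,x)$.

\begin{lemma}\label{lem:select}
For all $t$ we have $|G_t|\ge d_t-c_t$. An item that enters $G_t$ stays there until it closes. The set $G=\bigcup_tG_t$ satisfies
\[
\E|G|\le\opt\cdot\big(1+\ln^+(|L|/\opt)\big).
\]
\end{lemma}
\begin{proof}
Adding an item $i\in L_t\setminus S$ to $S$ raises $f_t(S,u)$ by one if $u>s_i$, and leaves it unchanged otherwise. So it raises $\rho_t(S)$ by zero or one. Since $\rho_t(\emptyset)=0$, adding the items of $L_t$ in order of rank shows that $|G_t|=\rho_t(L_t)\ge d_t-c_t$. The same observation shows that, for $i\in L_t$,
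\begin{equation}\label{eq:member}
i\in G_t\iff\min_{u>s_i}f_t(S_i,u)<\min_{u\le s_i}f_t(S_i,u).
\end{equation}

Let $t<n$ and let $j$ be the item that closes at step $t+1$. If there is none, read $S\setminus\{j\}$ as $S$. Items listed at step $t+1$ are not counted when $u\le t+1$, so
\begin{equation}\label{eq:step}
f_{t+1}(S,u)=f_t(S\setminus\{j\},u)+T[t+1,t+1]\qquad(1\le u\le t+1).
\end{equation}
In particular, $f_{t+1}(S,u)-f_t(S,u)$ is non-increasing in $u$. Adding a non-increasing function preserves the inequality in \eqref{eq:member}, and the new value $u=t+2$ can only lower its left side. Thus a selected item stays selected until it closes.

For $S\subseteq L$, call $i\in S$ \emph{critical for $S$} if $\rho_{y_i-1}(S\setminus\{i\})<\rho_{y_i-1}(S)$. By what we just proved, $i\in G$ if and only if $i$ is critical for $S_i\cup\{i\}$.

We claim that every $S$ has at most $r$ critical items. By \eqref{eq:step},
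\[
\rho_{t+1}(S)\le\rho_t(S)+T[t+1,t+1]-\mathbf 1[\text{an item critical for $S$ closes at step }t+1].
\]
Summing from $\rho_0(S)=0$ and using Lemma~\ref{lem:tickets}, at most $r-\rho_n(S)$ critical items have $y_i\le n$. For those with $y_i=n+1$, let $u^*$ be the largest minimizer of $f_n(S,\cdot)$. Removing an item with $s_i\ge u^*$ lowers $f_n(S,u)$ only for $u>u^*$, and only by one, so it does not change $\rho_n(S)$. Hence these critical items all have $s_i<u^*$, and there are at most $f_n(S,u^*)=\rho_n(S)$ of them. This proves the claim.

Now fix $m\le|L|$ and condition on the set $S$ of the $m$ items of smallest rank. The item with the $m$-th smallest rank is uniform in $S$, and it belongs to $G$ exactly when it is critical for $S$. This has probability at most $\min(1,r/m)$. Since $r\le\opt$,
\[
\E|G|\le\sum_{m=1}^{|L|}\min\Big(1,\frac\opt m\Big)\le\opt\cdot\Big(1+\ln^+\frac{|L|}\opt\Big).\qedhere
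\]
\end{proof}

It remains to show that the extra frames are cheap.

\begin{lemma}\label{lem:frames}
We have $|V_t|\le k+w_t$ for all $t$. Conditioned on Parts 1 and 2, the expected cost of $\SL$ is at most $|G|+k+6D$.
\end{lemma}
\begin{proof}
The sets $F_t$ and $G_t$ are disjoint, so $|F_t\cup G_t|\ge(c_t-w_t)+(d_t-c_t)=d_t-w_t$. Hence $|V_t|\le1+|A_t|-d_t+w_t\le k+w_t$, and Part 3 always finds the empty frames it needs.

An element leaves the virtual cache only when its open item enters $F_t$ or $G_t$. By Lemma~\ref{lem:select} this happens at most $D+|G|$ times. So the number of placements into frames is at most $D+|G|+|V_n|\le D+|G|+k+w_n$.

Each placement causes at most one real load. Creating an empty frame causes none, and destroying one causes at most one. The number of frames destroyed, plus $w_n$, equals the total increase of $w_t$. This is at most $D$, since each draw leads to at most one waiting period.

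The identity of the frame containing $z_t$ does not depend on the labels. So this frame is outside the real cache with probability $w_t/(k+w_t)$, in which case we pay at most two more loads. A waiting period lasts at most $2k$ steps, so $\sum_tw_t\le2kD$, and these loads have expected total at most $4D$. Adding the three contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lem:select} and~\ref{lem:frames} with $D\le6\,\opt$ and $k\le\opt$. This gives
\[
\E[\cost_\SL]\le\opt\cdot\big(38+\E\ln^+(|L|/\opt)\big).
\]
By Lemma~\ref{lem:size}, the last expectation is at most $\ln(8k)$. By Lemma~\ref{lem:size} and Jensen's inequality, it is also at most
\[
\ln\Big(1+\frac{\E|L|}\opt\Big)\le\ln\Big(9+\frac{32N}\opt\Big)\le\ln32+\ln\Big(1+\frac N\opt\Big).
\]
Since $\ln32<4$, the first statement follows. The second follows from Lemma~\ref{lem:loss}.
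\end{proof}

\begin{corollary}
The competitive ratio of Shortlist is at most $\ln\min(1+\epsilon/k,k)+42$ for the absolute loss, $\ln\min(1+\epsilon/k^2,k)+42$ for the squared loss, and $\ln\min(1+\epsilon,k)+42$ for the classification loss.
\end{corollary}

For every monotone loss, Theorem~\ref{thm:main} replaces the spread in the bound of \cite{LV} by its logarithm. Recall that $S_\ell(\epsilon)$ is the least $m$ such that non-increasing predictions for any $m$ increasing integers have total loss at least $\epsilon$. When $m\le k$, the constant prediction $1$ has loss at most $m\,g(k)$ on the integers $1,\dots,m$. Hence $S_\ell(\epsilon)\ge\min(\epsilon/g(k),k)$, and so $\CR_{\SL,\ell}(\epsilon)\le\ln(1+S_\ell(\epsilon))+42$.

\subsection{Tightness of analysis}

The bound of Theorem~\ref{thm:main} cannot be improved by more than an additive constant, even by an algorithm designed for one loss and one value of $\epsilon$.

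\begin{theorem}\label{thm:lower}
Let $\ell$ be a monotone loss of degree $p$. For every randomized online algorithm $\mathcal A$ and every $\epsilon\ge0$,
\[
\CR_{\mathcal A,\ell}(\epsilon)\ge\ln\min\Big(1+\frac\epsilon{g(k)},\;k\Big)-(4p^2+p+4).
\]
\end{theorem}

The construction hides the best eviction among $m$ elements and reveals them in rounds. Revealing them one at a time would create too much error, and halving their number in each round would lose a constant factor. We let their number decay polynomially.

\begin{proof}
Let $m=\min\big(k,\lfloor\epsilon/(2^{p+1}g(k))\rfloor\big)$. If $m<2$ then $\epsilon/g(k)<2^{p+2}$ and the claimed bound is negative, so assume $m\ge2$. Put $q=2p$ and
\[
J(a)=\big\lceil(m/a)^{1/q}\big\rceil\quad(1\le a\le m),\qquad m_j=\max\big(1,|\{a:J(a)>j\}|\big)\quad(j\ge0).
\]
The function $J$ is non-increasing, $m_0=m$ and $m_{J(2)}=1$.

\emph{The instance.} There are $k+1$ elements and $R$ phases. Each phase has an ordering $\pi_1,\dots,\pi_{k+1}$ of the elements, and consists of rounds $j=1,\dots,J(2)$. Round $j$ requests the first $k+1-m_j$ elements of the ordering, in order. For $1\le a\le m$, call $\pi_{k+2-a}$ \emph{sleeper $a$}. Sleeper $a\ge2$ is first requested in round $J(a)$, and sleeper $1$ is not requested in the phase.

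The first phase has a fixed ordering. After a phase with ordering $\pi$, the next ordering is $\pi_{k+1},\pi_1,\dots,\pi_{k-m}$, followed by the other $m$ elements in uniformly random order.

All predictions are exact, with one exception. In the last round of each phase but the final one, the $m$ sleepers of the next phase are all predicted to arrive at the first step of that phase. Each $h_i$ is then a fixed function of $i$, so the predictions reveal nothing about the random orderings.

\emph{The optimum.} Evicting sleeper $1$ at the start of each later phase shows that $\opt\le k+R-1$. A phase together with the next request contains all $k+1$ elements, so there is a miss after the first step of the phase and no later than that request. Thus $\opt\ge R-1$.

\emph{The error.} A round has at most $k$ requests, so the prediction for sleeper $a$ is off by at most $J(a)k$. This includes sleeper $1$, whose prediction is off by the length of the phase. Since $J(a)\le2(m/a)^{1/q}$, the loss per phase is at most
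\[
\sum_{a=1}^mg(J(a)k)\le2^pg(k)\sum_{a=1}^m\sqrt{m/a}\le2^{p+1}m\,g(k)\le\epsilon .
\]
Hence $\eta_\ell\le\epsilon(R-1)\le\epsilon\cdot\opt$ for every outcome of the orderings.

\emph{The online cost.} Fix a deterministic algorithm and a phase other than the first. At the start of round $j$ some element is missing from its cache. Given the history, the $m_{j-1}$ sleepers not yet requested in this phase are in uniformly random order, and round $j$ requests every element except the last $m_j$ of them. So the round causes a miss with probability at least $(m_{j-1}-m_j)/m_{j-1}$. The expected cost of the phase is therefore at least $\sum_{a=2}^m1/m_{J(a)-1}$.

The definition of $J$ gives $m_{J(a)-1}\,(J(a)-1)^q\le m\le a\,J(a)^q$ for $a\ge2$. By Bernoulli's inequality,
\[
\frac1{m_{J(a)-1}}\ge\frac1a\Big(1-\frac1{J(a)}\Big)^q\ge\frac1a-\frac qa\Big(\frac am\Big)^{1/q}.
\]
Since $\sum_{a=1}^ma^{1/q-1}\le q\,m^{1/q}$, the phase costs at least $H_m-1-q^2$ in expectation.

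Averaging over the coins of $\mathcal A$ and letting $R\to\infty$ gives $\CR_{\mathcal A,\ell}(\epsilon)\ge\ln m-1-4p^2$. Finally, $m\ge2^{-(p+3)}\min(1+\epsilon/g(k),k)$, which completes the proof.
\end{proof}

Because $\opt\to\infty$ in this construction, the lower bound also holds when the definition of competitive ratio allows an additive constant in the cost.

\section{Discussion and extensions}

When $\epsilon$ is small, an additive constant in the ratio hides the behavior of interest. Section~\ref{sec:small} settles this regime for the absolute loss. Section~\ref{sec:other} treats inversions and randomized predictors.

\subsection{Exact consistency and small errors}\label{sec:small}

Let $\mathcal B$ be the algorithm that evicts the cached element with the largest prediction, and let $B_t$ be its cost on the first $t$ requests. Call item $i$ \emph{inverted} if some item $j$ has $y_i<y_j$ and $h_i\ge h_j$, and let $I$ be the number of inverted items. The first member of every conflict is inverted, so $N\le I$.

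The next lemma is a variant of bounds of Wei \cite{Wei} and Skachkov et al.\ \cite{SPDD}. We need it for every prefix of the input, so we include a proof.

\begin{lemma}\label{lem:blind}
For every $t$ we have $B_t\le\opt_t+I$. Moreover, $I\le\eta_{\ell_1}$.
\end{lemma}
\begin{proof}
For $s\le t$, let $\Phi_s$ be $B_s$ plus the optimal cost of serving requests $s+1,\dots,t$ from the cache of $\mathcal B$ after step $s$. Then $\Phi_0=\opt_t$ and $\Phi_t=B_t$. A step that agrees with B\'el\'ady's rule leaves $\Phi$ unchanged. Any other step evicts an inverted item. It raises $\Phi$ by at most one, because the resulting cache differs from an optimal one in a single element. Each item is evicted at most once, which proves the first statement.

For the second, consider for each item the segment between $h_i$ and $y_i$. These segments have total length $\eta_{\ell_1}$. If $y_i<y_j$ and $h_i\ge h_j$, the segments of $i$ and $j$ together cover $[y_i,y_i+1]$. Inverted items have distinct values $y_i\le n$, so the union of all segments has length at least $I$.
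\end{proof}

We combine $\mathcal B$ and $\SL$ by doubling, in the spirit of the black-box combinations in \cite{LV,Wei}. The algorithm $\SL^*$ simulates both, and to \emph{follow} one of them is to copy its cache. For $b\ge0$, \emph{block $b$} consists of the steps with $2^bk<\opt_t\le2^{b+1}k$. Before block $0$, the algorithm follows $\mathcal B$. Within a block it follows $\mathcal B$ up to the first step with $B_t>2\,\opt_t$, and follows $\SL$ from that step to the end of the block.

\begin{theorem}\label{thm:consistent}
For every monotone loss,
\[
\CR_{\SL^*,\ell}(0)=1\qquad\text{and}\qquad\CR_{\SL^*,\ell}(\epsilon)\le\ln\min\Big(1+\frac\epsilon{g(k)},\;k\Big)+46 .
\]
For the absolute loss, in addition, $\CR_{\SL^*,\ell_1}(\epsilon)\le1+88\epsilon$.
\end{theorem}
\begin{proof}
Again assume $\opt>k$. A switch between the two algorithms costs at most $k$. There are at most two switches per block, and $\lceil\log_2(\opt/k)\rceil\le\opt/k$ blocks. Apart from switches, following $\mathcal B$ costs at most $2\,\opt$, because $B_t\le2\,\opt_t$ at the last step at which it is followed. Thus $\cost_{\SL^*}\le\cost_\SL+4\,\opt$, and Theorem~\ref{thm:main} gives the logarithmic bound.

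For the other two statements it suffices to show that $\E[\cost_{\SL^*}]\le\opt+88I$. Indeed, perfect predictions have $I=0$, and $I\le\eta_{\ell_1}$ in general.

If $\SL$ is never followed, Lemma~\ref{lem:blind} gives the bound. Otherwise let $b$ be the last block in which it is followed, and let $s$ and $t$ be the first and last steps of that block at which it is followed. These do not depend on the coins. By Lemma~\ref{lem:blind},
\[
I\ge B_s-\opt_s>\opt_s>2^bk\ge\opt_t/2 .
\]
The switches cost at most $2k(b+1)\le2I$, and following $\mathcal B$ costs at most $\opt+I$. Every conflict of the instance formed by the first $t$ requests is also a conflict of the whole instance. So by Theorem~\ref{thm:main} and $\ln(1+x)\le x$, following $\SL$ costs at most $42\,\opt_t+N\le85I$ in expectation. The total is at most $\opt+88I$.
\end{proof}

The linear rate near $\epsilon=0$ is unavoidable, however large the cache is. The proof is in Appendix~\ref{app:small}.

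\begin{proposition}\label{prop:small}
Every randomized online algorithm $\mathcal A$ has $\CR_{\mathcal A,\ell_1}(\epsilon)\ge1+\frac12\min(\epsilon,\frac12)$.
\end{proposition}

Together, Theorems~\ref{thm:lower} and~\ref{thm:consistent} and Proposition~\ref{prop:small} describe the whole curve.

\begin{corollary}
Under the absolute loss, the optimal randomized competitive ratio is
\[
\begin{cases}
1+\Theta(\epsilon)&\text{if }0\le\epsilon\le1,\\
1+\Theta(1)&\text{if }1\le\epsilon\le k,\\
\ln(\epsilon/k)\pm O(1)&\text{if }k\le\epsilon\le k^2,\\
\ln k\pm O(1)&\text{if }\epsilon\ge k^2,
\end{cases}
\]
with absolute constants. The algorithm $\SL^*$ attains these bounds for all $\epsilon$ simultaneously.
\end{corollary}

\subsection{Inversions and randomized predictors}\label{sec:other}

\paragraph{Inversions.}
Shortlist only compares predictions with each other, so it can be used with any predictor that ranks the requests. A natural error measure in that case is the number $\inv$ of \emph{inversions}, that is, pairs $(i,j)$ with $y_i<y_j$ and $h_i\ge h_j$ \cite{Rohatgi,Wei}.

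\begin{theorem}
On every instance, $\E[\cost_\SL]\le\big(\ln\big(1+\frac{\inv}{k\cdot\opt}\big)+44\big)\cdot\opt$.
\end{theorem}
\begin{proof}
Let $C_1$ be the set of items that take part in at least $k/2$ inversions, so $|C_1|\le4\,\inv/k$. Call a step \emph{fresh} if it requests an element for the first time. Let $C_2$ be the set of items $i$ such that more than $k$ of the steps $y_i+1,\dots,y_i+2k$ are fresh. There are at most $\opt$ fresh steps and each is counted for at most $2k$ items, so $|C_2|\le2\,\opt$.

If $(i,j)$ is a conflict with $i\notin C_2$, then at least $k$ items $l$ have $y_i<y_l<y_j$. For each of them, $(i,l)$ or $(l,j)$ is an inversion, so $i$ or $j$ lies in $C_1$. Hence $N\le4\,\inv/k+2\,\opt$. The claim follows from Theorem~\ref{thm:main} and $\ln4<2$.
\end{proof}

\paragraph{Randomized predictors.}
Suppose that the predictions for a fixed request sequence are random and independent of the coins of the algorithm, and that only $\E[\eta_\ell]\le\epsilon\cdot\opt$ is guaranteed. The upper bounds of Theorems~\ref{thm:main} and~\ref{thm:consistent} are concave and non-decreasing in $\epsilon$, so by Jensen's inequality they continue to hold.

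\section{Conclusion}

We determined the competitive ratio of randomized caching with next-arrival predictions up to an additive constant, for every error level and every monotone loss of polynomial growth. Mistakes of up to $k$ steps cost only a constant in the ratio. The remaining mistakes cost the logarithm of their number per optimal miss, whatever their size.

Two questions remain. We did not optimize the additive constants, and those in our upper bounds are too large to matter for realistic cache sizes. It would be interesting to find their true value. Also, Shortlist runs in polynomial time, but as described it stores the whole history. We do not know whether the same guarantee is possible with $O(k)$ memory and $O(\log k)$ time per request, as it is without predictions \cite{BMN}.

\appendix

\section{Proof of Proposition~\ref{prop:small}}\label{app:small}

The ratio is non-decreasing in $\epsilon$, so assume $\epsilon\le\frac12$. We use $k+1$ elements: $x_1,\dots,x_{k-2}$ and three others, which in each phase play the roles $z,a,b$. Writing $P=(z,x_1,\dots,x_{k-2})$, a phase requests
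\[
P,\ a,\ b,\ P,\ b,\ P .
\]
The roles in the next phase are $z'=a$ and $\{a',b'\}=\{z,b\}$. There are $R$ phases, and we fix $\nu=\lfloor2\epsilon(R-2)\rfloor$ of the phases $2,\dots,R-1$ to be \emph{noisy}. If the next phase is noisy, the order of $a',b'$ is uniformly random, and otherwise $(a',b')=(z,b)$.

All predictions are exact, except that the last requests to $z$ and $b$ before a noisy phase both predict the step at which $a'$ is requested. The predictions therefore do not depend on the random choices, and $\eta_{\ell_1}=\nu$.

Consider one of the phases $2,\dots,R-1$. Split the requests after its first step, up to and including the first step of the next phase, into three pieces:
\[
(x_1,\dots,x_{k-2},a),\qquad(b,P),\qquad(b,P,a).
\]
Every algorithm misses in the second piece, which comes right after a request to $a$ and contains the other $k$ elements. Every algorithm also misses in the third piece, which contains all $k+1$ elements. Hence $\opt\ge2(R-2)$, and so $\eta_{\ell_1}\le\epsilon\cdot\opt$.

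In a noisy phase, an online algorithm also misses in the first piece with probability at least $\frac12$. Indeed, the element missing after the first request is either some $x_i$, or one of the two elements whose order has not been revealed. The expected online cost is thus at least $2(R-2)+\nu/2$.

Offline, we can evict $b$ at the first request to $z$, and evict $a$ at the first request to $b$. This shows $\opt\le k+2R$. Letting $R\to\infty$ gives a ratio of at least $1+\epsilon/2$. \qed

\end{document}
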